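# The limit on the number of structural oscillations in hydrogen-charged Pd and Pd-alloys

Claude

*Autonomous unpublished manuscript*

**Abstract.** After hydrogen charging, the structure of Pd and its alloys can change non-monotonically for years. The usual explanation is that defects keep the alloy out of equilibrium. We make this explanation quantitative. Let a region store the free energy $Fk_BT$ and relax by any thermally activated mechanism that obeys detailed balance. We determine, to leading order, the greatest number of swings of size $\delta$ that a structural variable can make between the times $T_1$ and $T_2$. For $F\gg\ln(1/\delta)\gg1$ it is $\pi^{-1}\sqrt{F\ln(1/\delta)}\,\ln(T_2/T_1)$, and we also find the crossover to small $F$. The upper bound is explicit and contains no rate constant. A solvable model attains it, including the constant. The thermodynamic uncertainty relation gives $1/\delta$ in place of $\sqrt{\ln(1/\delta)}$. The law turns a diffraction record into a lower bound on the free energy of the regions that oscillate together.

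## I. Introduction

Palladium has been the model system for hydrogen in metals since Graham [1], but its slow relaxation after charging is still poorly understood. Avdjukhina, Katsnelson, Revkevich and Goron [2] found that degassing passes through incubation, fast decay, a plateau and renewed change. They also found periodic or irregular structural oscillations in Pd–W–H and Pd–Er–H. Their hypothesis was that hydrogen–defect complexes hold the alloy away from equilibrium, so that diffusion fluxes compete.

Later work described the oscillations by a Lorenz system [3], by traps activated in succession [4], and by jumps between valleys of the thermodynamic potential [5]. These descriptions are qualitative. They do not say how many oscillations a given store of free energy can support.

Stochastic thermodynamics has addressed this question mainly for driven steady states, where oscillations come from complex eigenvalues of the rate matrix [6]. A sample resting in air obeys detailed balance, so its eigenvalues are real and its oscillations are transient. The closest general results known to us are the uncertainty relation for relaxation [7] and the related Fisher-information speed limit [8]. For a variable with values in $[0,1]$ and mean $a(t)$, both give
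$$t\,|\dot a(t)|\le\sqrt{D/8},\tag{1}$$
where $Dk_BT$ is the initial mean excess free energy.

The purpose of this paper is to find the true limit. The work is theoretical and reports no new measurements.

**The model.** A region of the sample has finitely many configurations $i$, which specify the positions of H and M atoms, vacancies, dislocations and phase boundaries. Their number is arbitrary. The transition rates $r_{ij}$ are constant in time and obey
$$\rho_i r_{ij}=\rho_j r_{ji}.$$
Here $\rho_i>0$ is the Gibbs distribution at the ambient temperature and hydrogen chemical potential. Traps, uphill diffusion, elastic interactions within the region and exchange of hydrogen with the air are all allowed.

Charging prepares a distribution $\mu$. We put
$$f_i=\mu_i/\rho_i,\qquad F=\max_i\ln f_i,\qquad D=\sum_i\mu_i\ln f_i\le F .$$
If the region is left in local equilibrium within a set $S$ of configurations, then $F=D=-\ln\rho(S)$. This is the ordinary stored free energy in units of $k_BT$.

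A structural variable is any function $0\le A_i\le1$, such as a phase fraction or a normalized diffracted intensity. Its mean is $a(t)$. The curve makes $n$ *swings* of size $\delta\in(0,1)$ in $[T_1,T_2]$ if there are instants $t_0<\dots<t_n$ in this interval such that the increments $a(t_j)-a(t_{j-1})$ alternate in sign and have modulus at least $\delta$. No periodicity or fixed baseline is required, so irregular records are included. One full oscillation is two swings.

We write
$$L=\ln\frac{T_2}{T_1},\qquad \Lambda=\ln\frac1\delta,\qquad \Lambda_1=\ln\frac{8}{\pi\delta}.$$
Let $n_{\max}(F,\delta,L)$ be the greatest number of swings over all systems with stored free energy at most $F$ and all structural variables. The answer is expressed through
$$\Gamma(F,\Lambda)=\min_{0<\theta\le\pi/2}\frac{\Lambda+F\sin^2(\theta/2)}{\theta}.\tag{2}$$
Below, $c$ and $C$ denote positive absolute constants.

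## II. The greatest number of structural swings during degassing

**Theorem 1.** For every system and every $0<\theta\le\pi/2$,
$$n\le\frac{L+2\theta}{\pi\theta}\Big[F\sin^2\frac\theta2+\Lambda_1\Big].\tag{3}$$
In particular, if $F\ge16\Lambda_1/\pi^2$, then
$$n\le\frac L\pi\sqrt{F\Lambda_1}+\frac{4\Lambda_1}{\pi}.\tag{4}$$

The proof has two steps. The free energy limits the growth of $a(t)$ at complex times, and limited growth restricts the number of swings.

**Lemma 1.** If $|\arg z|\le\theta\le\pi/2$, then $|2a(z)-1|\le\exp[F\sin^2(\theta/2)]$.

*Proof.* Let $(\mathcal Lg)_i=\sum_jr_{ij}(g_j-g_i)$. By detailed balance,
$$2a(z)-1=\sum_i\rho_i(2A_i-1)(e^{z\mathcal L}f)_i .$$
It suffices to treat $z=te^{\pm i\theta}$ with $\theta>0$. Put $p=1/\cos^2(\theta/2)\in(1,2]$ and $g=e^{z\mathcal L}f$.

The norm of $g$ in $L^p(\rho)$ does not increase with $t$. This is the theorem of Liskevich and Perelmuter [9], whose short proof we recall. With $\psi(\xi)=\xi|\xi|^{p-2}$,
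$$\frac d{dt}\|g\|_p^p=-\frac p2\sum_{i,j}\rho_ir_{ij}\,\mathrm{Re}\Big[e^{\pm i\theta}(g_i-g_j)\overline{\big(\psi(g_i)-\psi(g_j)\big)}\Big].$$
Integrate the derivative of $\psi$ along the segment from $g_j$ to $g_i$, and put $d=g_i-g_j$. The real part above becomes an average of
$$|\xi|^{p-2}\,\mathrm{Re}\;e^{\pm i\theta}\Big[\frac p2|d|^2+\Big(\frac p2-1\Big)\frac{\bar\xi}{\xi}d^2\Big]\ \ge\ |\xi|^{p-2}|d|^2\Big[\frac p2\cos\theta-1+\frac p2\Big]=0 .$$
The singularity at $\xi=0$ is integrable because $p>1$. Hence
$$|2a(z)-1|\le\|g\|_1\le\|g\|_p\le\|f\|_p\le e^{F(1-1/p)},$$
and $1-1/p=\sin^2(\theta/2)$. ∎

For the second step we use Akhiezer's theorem [10]. Let $H$ be $2\pi$-periodic, real on the real axis, and analytic with $|\mathrm{Re}\,H|\le M$ in a strip of half-width $R$ about that axis. Then some trigonometric polynomial of degree at most $n-1$ differs from $H$ on the real axis by at most $(8/\pi)Me^{-nR}$.

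*Proof of Theorem 1.* Let $n\ge1$. By Lemma 1, the function $h(\zeta)=2a(T_1e^\zeta)-1$ is bounded by $M=\exp[F\sin^2(\theta/2)]$ for $|\mathrm{Im}\,\zeta|\le\theta$. It makes $n$ swings of size $2\delta$ on $[0,L]$. We make it periodic by a substitution of the type used in [11]:
$$\zeta(\chi)=\frac L2+\frac\theta R\arcsin\frac{\cos\chi}{\cosh R},\qquad R=\frac{\pi\theta}{L+2\theta}<\frac\pi2 .$$

For $|\mathrm{Im}\,\chi|<R$, the argument of the arcsine lies in the open ellipse with semi-axes $1$ and $\tanh R$. This ellipse avoids the branch cuts. It also lies inside the ellipse with semi-axes $\cosh R$ and $\sinh R$, within which $|\mathrm{Im}\arcsin|<R$. Thus $\zeta(\chi)$ is analytic and $|\mathrm{Im}\,\zeta|<\theta$.

Since $\cos R\cosh R\le1$, we have $\arcsin(1/\cosh R)\ge\pi/2-R$. As $\chi$ runs over $[0,\pi]$, the point $\zeta$ therefore moves monotonically over an interval containing $[0,L]$.

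Apply Akhiezer's theorem to the even function $H(\chi)=h(\zeta(\chi))$. After symmetrization the approximant is $Q(\cos\chi)$, where $Q$ is an algebraic polynomial of degree at most $n-1$. If the error were below $\delta$, then $Q$ would have $n$ consecutive nonzero increments of alternating sign. This is impossible, since $Q$ has at most $n-1$ intervals of strict monotonicity. Hence $\delta\le(8/\pi)Me^{-nR}$, which is (3).

To obtain (4), use $\sin(\theta/2)\le\theta/2$ and take $\theta=2\sqrt{\Lambda_1/F}$. ∎

Three consequences extend the range of the theorem.

*Many regions.* An X-ray signal is a weighted average over regions. If each region obeys its own master equation and stores at most $F$, the average satisfies Lemma 1. Theorem 1 then holds with the same $F$, however many regions there are and however their rates are distributed.

*Rényi free energy.* The proof used only $\|f\|_p$. So $F$ in (3) may be replaced by the smaller quantity $(p-1)^{-1}\ln\sum_i\rho_if_i^p$, with $p=1/\cos^2(\theta/2)$. This tends to $D$ as $\theta\to0$.

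*Mean free energy only.* Let $\delta\le1/2$ and $K=2(D+1)/\delta$. Since $f\ln f\ge-1/e$, the initial configurations with $\ln f_i>K$ have total probability at most $\delta/2$. Discarding them changes each increment of $a$ by at most $\delta/2$. The proof applies to the remaining measure, with its mass in place of $1$ in $2a-1$, and gives
$$n\le\frac L\pi\sqrt{\frac{2(D+1)}{\delta}\ln\frac{16}{\pi\delta}}+\frac4\pi\ln\frac{16}{\pi\delta}.\tag{5}$$

By comparison, (1) gives only
$$n\le\frac{L}{\delta}\sqrt{D/8}.\tag{6}$$
Thus $1/\delta$ is improved to $\sqrt{\ln(1/\delta)}$ for a locally equilibrated initial state. For an arbitrary initial state it is improved to $\delta^{-1/2}$, up to a logarithm.

## III. Relaxation that reaches the limit and its time dependence

**Theorem 2.** There is an absolute constant $C_0$ with the following property. If $F\ge1$ and $\Lambda'=\Lambda-C_0\ln(\Lambda+L+2)\ge2$, then
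$$n_{\max}\ge\frac L\pi\,\Gamma(F,\Lambda')-2 .\tag{7}$$

Together, the two theorems give the main result.

**Corollary.** Let $\delta\to0$ with $F\ge1$, $\ln(2+L)=o(\Lambda)$ and $L\sqrt{1+F/\Lambda}\to\infty$. Then
$$\boxed{\,n_{\max}=(1+o(1))\,\frac L\pi\,\Gamma(F,\Lambda)\,}\tag{8}$$
Here $\Gamma\sim\sqrt{F\Lambda}$ when $F/\Lambda\to\infty$, and $\Gamma=(2\Lambda+F)/\pi$ when $\Lambda\ge(\pi/4-1/2)F$.

*Proof.* The minimizer $\theta_*$ of (2) solves $\frac12\theta\sin\theta-\sin^2(\theta/2)=\Lambda/F$, or equals $\pi/2$ if there is no solution. The left side is increasing, behaves as $\theta^2/4$ near zero, and equals $\pi/4-1/2$ at $\pi/2$. This gives the two limiting forms and the estimate $\theta_*\le C(1+F/\Lambda)^{-1/2}$.

Hence $\theta_*/L\to0$ and $L\Gamma\ge L\Lambda/\theta_*\to\infty$. Multiplying $\Lambda$ by $1+o(1)$ multiplies the quotient in (2) by $1+o(1)$, uniformly in $\theta$. Now use (3) at $\theta_*$, together with (7). ∎

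### A. A boundary driven by a constant force

Consider a slow coordinate $x\le F$, for example the position of a boundary, measured by the free energy it has released. It diffuses with unit drift and is reflected at $F$:
$$\partial_\tau P=-\partial_xJ,\qquad J=P-\partial_xP,\qquad J(F,\tau)=0 .\tag{9}$$
The equilibrium density is $e^{x-F}$. We start from local equilibrium in $x<0$, that is, $P(x,0)=e^x\mathbf 1_{x<0}$. The stored free energy is exactly $F$. Before the first reflection, $x_\tau=x_0+\tau+\sqrt2B_\tau$, where $B$ is a standard Brownian motion.

This model is a limit of the finite systems of Section I. Take a grid of step $\varepsilon$ containing $0$ and $F$, cut off far to the left, with rates $\varepsilon^{-2}e^{\pm\varepsilon/2}$. Start from its equilibrium conditioned on $x\le\varepsilon$. For a distant enough cutoff, the stored free energy is below $F$. These birth–death chains converge to (9) [12].

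A mixture of such models with different rate scales is approximated by a finite mixture, with the same weights in $\mu$ and $\rho$. Its components may be joined by arbitrarily slow reversible transitions. Consequently, finitely many swings strictly larger than $\delta$, for a continuous variable, carry over to a finite irreducible system.

*Stages.* Let $a_0(t)\in[0,1]$ be any record on $[0,T_2]$ with Lipschitz constant $\ell$. Take $\tau=Ft/T_2$ and $A(x)=a_0(T_2x^+/F)$. For $\tau\le F$, reflection displaces the path by at most $\sqrt2\max_{\sigma\le\tau}B_\sigma$. So for $F\ge1$,
$$\langle|x_\tau-\tau|\rangle\le1+4\sqrt{\tau/\pi}\le4\sqrt F,\qquad |a(t)-a_0(t)|\le4\ell T_2/\sqrt F .$$
Thus the four-stage kinetics of [2] requires no violation of detailed balance.

*Constant period.* Take $A=(1+\cos kx)/2$ with $k=\kappa/\sqrt F$ and $\kappa^2<\Lambda$. Fix $\eta>0$ and let $F\to\infty$. Up to the time $(1-\eta)F$, reflection has vanishing probability, so uniformly in $\tau$
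$$a=\tfrac12+\tfrac12e^{-k^2\tau}\cos k\tau+o(1).\tag{10}$$
Every half-period is then a swing larger than $\delta$. Count those in the window ending at $(1-\eta)F$, and let $\eta\to0$ and $\kappa^2\to\Lambda$. With (4), this gives for every fixed $\delta$ and $L$
$$\frac{1-e^{-L}}\pi\sqrt\Lambda\le\liminf_{F\to\infty}\frac{n_{\max}}{\sqrt F}\le\limsup_{F\to\infty}\frac{n_{\max}}{\sqrt F}\le\frac L\pi\sqrt{\Lambda_1}.\tag{11}$$

This example also shows that the power $\delta^{-1/2}$ in (5) cannot be improved. Let a fraction $2\delta$ of the regions make swings of size $1/2$ with $F=D/(2\delta)$, and leave the rest in equilibrium. The mean free energy is $D$, and at fixed $L$ the number of swings is of order $\sqrt{D/\delta}$.

### B. Response to a log-periodic probe

To reach (7) we need oscillations that are periodic in $\ln\tau$. The flux $J$ obeys the same differential equation as $P$, vanishes at $F$, and starts from a unit point source at $0$. The method of images gives
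$$J=\frac{e^{x/2-\tau/4}}{\sqrt{4\pi\tau}}\Big[e^{-x^2/4\tau}-e^{-(2F-x)^2/4\tau}\Big].$$
For $\gamma\ge1$ and $0<x\le F$, the standard integral for the Macdonald function $K_\nu$ yields
$$\hat J(x)=\int_0^\infty\tau^{-i\gamma}J\,d\tau=e^{x/2}\big[w(x)-w(2F-x)\big],\tag{12}$$
where
$$w(x)=x^{-i\gamma}\,\overline{v(x/2)},\qquad v(y)=\sqrt{2y/\pi}\;K_{1/2+i\gamma}(y).$$
The recurrence $K_\nu'=-K_{\nu-1}-\nu K_\nu/y$ and the behaviour of $K_\nu$ at infinity give
$$v'=-\bar v-\frac{i\gamma}yv,\qquad \lim_{y\to\infty}e^yv(y)=1,\qquad w'(x)=-\tfrac12x^{-i\gamma}v(x/2).\tag{13}$$

Define $E_\gamma(y)=\max_{0\le\theta\le\pi/2}[\gamma\theta-y(1-\cos\theta)]$. It equals $\pi\gamma/2-y$ for $y\le\gamma$. For $y\ge\gamma$,
$$E_\gamma(y)=\int_y^\infty\Big(1-\sqrt{1-\gamma^2/s^2}\Big)ds\ \in\ \Big[\frac{\gamma^2}{2y},\frac{\gamma^2}y\Big].\tag{14}$$

**Lemma 2.** For $y>\gamma$,
$$0<\arg v<\frac\pi4,\qquad(\ln|v|)'\le-\sqrt{1-\gamma^2/y^2},\qquad e^y|v|\ge e^{-E_\gamma(y)}.$$
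For all $y>0$, $\;e^y|v|\ge e^{-E_\gamma(y)}/(8\sqrt\gamma)$.

*Proof.* Put $Z=|v|^2$, $v^2=Y+iX$ and $W=\gamma Z/y-X$. We have $Z>0$, since $v$ is a nontrivial solution of a linear system. Equation (13) gives
$$Z'=-2Y,\qquad X'=-2\gamma Y/y,\qquad W'=-\gamma Z/y^2 .$$
All these quantities vanish at infinity, so $W>0$.

Let $(y_*,\infty)$ be the maximal interval on which $Y>0$. On it, $X$ decreases to zero, so $0<X<\gamma Z/y$ and $Y^2>Z^2(1-\gamma^2/y^2)$. This forces $y_*\le\gamma$. The first two claims follow, because $(\ln|v|)'=-Y/Z$. Integration from infinity gives the third.

Now let $y\le\gamma$. From $W\le(1+\gamma/y)Z$ we get $W'\le-\gamma W/[y(y+\gamma)]$, so $Wy/(y+\gamma)$ is nonincreasing. Therefore
$$Z(y)\ge\frac{y\,W(y)}{y+\gamma}\ge\frac{W(\gamma)}2=\frac12\int_\gamma^\infty\frac{\gamma Z(s)}{s^2}\,ds\ge\frac{e^{-\pi\gamma-2}}{8\gamma}.$$
In the last step we kept only $\gamma\le s\le\gamma+1$ and used $Z(\gamma)\ge e^{-\pi\gamma}$ and $|Z'|\le2Z$. Since $e\sqrt8<8$, the final claim follows. ∎

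**Lemma 3.** Let $F\ge1$ and $E=E_\gamma(F/2)\ge2$. Then
$$V:=\int_{F/2}^F|\hat J'(x)|\,dx\ge c\,\gamma E^{-3}e^{-E}.$$

*Proof.* Note that $\gamma\ge2E/\pi>1$.

*Case $F\ge100\gamma$.* By (14), $\gamma^2/F\le E\le2\gamma^2/F$, and so $\gamma/E\ge50$. The interval $I=[F-F/(2E),\,F-1]$ lies in $[F/2,F]$ and has length at least $F/(4E)$. For $x\in I$, Lemma 2 and (14) give
$$\Big|\frac{w(2F-x)}{w(x)}\Big|\le e^{-\sqrt3/2}<\frac12,\qquad E_\gamma(x/2)-E\le\frac F{4E}\cdot\frac{16\gamma^2}{F^2}\le4 .$$
Hence $|\hat J|\ge\frac12e^{-E-4}$ on $I$, and the argument of $\hat J$ differs from $-\gamma\ln x-\arg v(x/2)$ by at most $\pi/6$.

Across $I$, this argument therefore changes by at least
$$\frac{\gamma}{4E}-\frac\pi4-\frac\pi3\ge\frac{\gamma}{5E}.$$
The length of a plane curve is at least its least modulus times its change of argument. Thus $V\ge\gamma e^{-E-4}/(10E)$.

*Case $F<100\gamma$.* Here $E\ge E_\gamma(50\gamma)\ge\gamma/100$. By (12), (13) and Lemma 2,
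$$|\hat J'(F)|=e^{F/2}|v(F/2)|\ge e^{-E}/(8\sqrt\gamma).$$
For $y\ge1/4$, equation (13) gives $|v'|\le5\gamma|v|$. So $|v(y)|\le e^{5/4}|v(F/2)|$ when $|y-F/2|\le1/(4\gamma)$.

Differentiating (12) twice now gives $|\hat J''|\le C\gamma|\hat J'(F)|$ on $[F-1/(2\gamma),F]$. Therefore $|\hat J'|\ge\frac12|\hat J'(F)|$ on an interval of length $c/\gamma$, and $V\ge c\gamma^{-3/2}e^{-E}$. Since $\gamma\le100E$, the claim follows. ∎

### C. Proof of Theorem 2

Take $T_1=1$ and $\gamma=\Gamma(F,\Lambda')$. By (2), $E=E_\gamma(F/2)=\Lambda'$.

Choose a smooth complex function $\alpha(x)$ with $|\alpha|\le1$, vanishing for $x\le F/2$, such that $|\int\alpha\hat J'dx|\ge V/2$. Put $\varphi(\tau)=\int\alpha P\,dx$. Two integrations by parts, using $J(F,\tau)=0$, give
$$\Phi:=\int_0^\infty\tau^{-i\gamma}\varphi'(\tau)\,d\tau=-\int\alpha\hat J'\,dx,\qquad|\Phi|\ge V/2 .$$

We need two tail estimates:
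$$|\varphi(\tau)|\le4\sqrt{\tau/F}\quad(\tau\le F),\qquad|\varphi(\tau)-\varphi(\infty)|\le4\sqrt{F/\tau}\quad(\tau\ge F).\tag{15}$$
The first follows from Markov's inequality and $\langle x_\tau^+\rangle\le\tau+\sqrt\tau$. For the second, the exponential distribution satisfies the Poincaré inequality $\mathrm{Var}\,g\le4\langle|g'|^2\rangle$. The $L^1$ distance of $P$ from equilibrium is therefore at most $\min(2,e^{F/2-\tau/4})$, which implies the stated bound.

Now give each region an additional activation barrier $u$, so that its rates are multiplied by $e^{-u}$. Let $u$ be uniformly distributed on
$$[u_-,u_+]=[-\ln F-m,\ L-\ln F+m],$$
with $m$ to be chosen. Every region stores exactly $F$. Take the structural variable
$$A(x,u)=\tfrac12+\tfrac12\mathrm{Re}\big[e^{i\gamma u}\alpha(x)\big].$$
At the time $t=e^s$,
$$2a-1=\frac1{L+2m}\,\mathrm{Re}\Big[e^{i\gamma s}\int_{s-u_+}^{s-u_-}e^{-i\gamma\sigma}\varphi(e^\sigma)\,d\sigma\Big].$$
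For $0\le s\le L$, the range of integration contains $[\ln F-m,\ln F+m]$. Integration by parts and (15) give
$$2a-1=\frac1{L+2m}\Big\{\mathrm{Re}\,\frac{\Phi e^{i\gamma s}-\varphi(\infty)e^{i\gamma u_-}}{i\gamma}+\mathcal R(s)\Big\},\qquad|\mathcal R|\le16e^{-m/2}.$$
The term containing $\varphi(\infty)$ does not depend on $s$. By Lemma 3, the choice $m=CE$ with $C$ large enough makes $|\mathcal R|\le|\Phi|/(4\gamma)$.

The cosine has at least $\gamma L/\pi-1$ extrema in $[0,L]$. Between consecutive ones, $a$ changes with alternating sign by at least
$$\frac{3|\Phi|}{4\gamma(L+2m)}\ge\frac{c\,e^{-E}}{E^3(L+E)} .$$
Since $E\le\Lambda$ and $e^{-E}=\delta(\Lambda+L+2)^{C_0}$, this exceeds $\delta$ when $C_0$ is large enough. The finite approximation of Section III A completes the proof. ∎

## IV. The oscillations in Pd–M–H alloys

**The logarithmic time scale.** At fixed $F$ and $\delta$, the number of swings can grow at most linearly in $\ln t$. Oscillations equally spaced in $t$ or in $\sqrt t$ must therefore eventually fade. The authors of [4] noted that their Pd–Er record is quasi-periodic in $\ln t$, whereas their model follows a $\sqrt t$ scale. A logarithmic spacing is compatible with Theorem 1, and it is the spacing of the extremal system above. This does not imply that the alloy is close to the limit.

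**The lifetime of a periodic regime.** Suppose that swings of size $\delta$ recur with period $t_p$ up to the time $t$. Apply (4) to $[(1-\eta)t,t]$, and let $F\to\infty$ and then $\eta\to0$. This gives
$$\frac t{t_p}\le(1+o(1))\frac{\sqrt{F\Lambda_1}}{2\pi}.$$
The damped cosine (10) attains this with $\Lambda$ in place of $\Lambda_1$. Thus $N$ cycles cost about $4\pi^2N^2k_BT/\ln(1/\delta)$, which is quadratic in $N$.

**The size of the cooperating regions.** When $F\ge16\Lambda_1/\pi^2$ and $\pi n>4\Lambda_1$, inequality (4) reads
$$F\ge\frac{(\pi n-4\Lambda_1)^2}{L^2\Lambda_1}.\tag{16}$$
Reference [2] attributes the weekly oscillation in Pd–W–H to defect regions 2–3 nm across, each containing at most about $10^3$ atoms. As an illustration, assume a stored free energy of $1\,k_BT$ per atom, $\delta=0.05$ and $T_2=2T_1$. These values are assumptions, not measurements.

| | Uncertainty relation (6) | Theorem 1 |
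|---|---|---|
| Swings allowed for $F=10^3$ | about 155 | 18 |
| $F$ needed for 76 swings (a weekly period between 9 and 18 months) | $2.4\times10^2$ | $2.6\times10^4$ |

Under these assumptions, separately relaxing 3 nm regions cannot sustain a weekly oscillation beyond about five months. The uncertainty relation would allow them to do so for well over a year and a half.

A record that violates (16) for a proposed region shows that one of the premises fails. The regions may be coupled on a larger scale, they may store more free energy than assumed, or the ambient conditions may be driving the signal.

## V. Conclusion

The hypothesis of [2], that stored non-equilibrium sustains the structural oscillations, has been turned into a law that does not depend on the mechanism. Any relaxation with detailed balance satisfies (3), whether its oscillations are periodic or irregular. The limit is attained to leading order by driven diffusion with a spread of activation barriers, which gives (8). At any fixed amplitude, (11) shows that the greatest number of swings grows as the square root of the stored free energy.

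The extremal system is idealized, and we do not claim that a real alloy realizes it or that it identifies the microscopic mechanism. The upper bound, however, applies to every mechanism of the stated kind. It can be tested by combining a count of swings with an independent estimate of the free energy stored in a region.
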